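\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Holomorphic functions, type and cotype]
{A short proof of the type and cotype estimates for vector-valued holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Veraar and Weis characterized type and cotype by inequalities between $L^p$-norms and $\gamma$-norms of holomorphic functions on strips and sectors. We give a short proof. The inequalities follow from one application of the residue theorem and the ideal property, and both converses follow by testing on distant translates of $e^{-z^2}$. We also make explicit a growth condition which is implicit in the original proof, and we obtain the best constants up to an absolute factor.
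\end{abstract}

\maketitle

\section{Introduction}

The $\gamma$-norms of Kalton and Weis \cite{KW} are a substitute for square functions in a general Banach space $X$. It is often useful to compare them with Bochner norms, and this depends on the geometry of $X$. For instance, $L^2(\R;X)$ embeds into $\gamma(L^2(\R),X)$ exactly when $X$ has type $2$. For other exponents some smoothness is needed, and the Besov space version is due to Kalton, van Neerven, Veraar and Weis \cite{KNVW}.

For a holomorphic function $f$ on a strip, write $f_y(t)=f(t+iy)$ and let $0\le a<b$. The main result of Veraar and Weis \cite[Theorems 4.1 and 4.2]{VW} states that the inequalities
\[
\sum_{\pm}\|f_{\pm a}\|_{\gamma(\R;X)}\lesssim\sum_{\pm}\|f_{\pm b}\|_{L^p(\R;X)}
\quad\text{and}\quad
\sum_{\pm}\|f_{\pm a}\|_{L^q(\R;X)}\lesssim\sum_{\pm}\|f_{\pm b}\|_{\gamma(\R;X)}
\]
characterize type $p$ and cotype $q$, respectively, and that the same is true on sectors.

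Two proofs of the inequalities are given in \cite{VW}. One uses Gaussian sums of samples of $f$ and $f'$, and the other uses a Sobolev embedding \cite[Proposition 4.6]{VW}. Both rely on a series of norm comparisons for holomorphic functions \cite[Section 3]{VW}. The converses are proved by two separate computations with lacunary translates of the sinc function. Embeddings for $\gamma$-spaces are also treated in the monograph \cite[Chapter 9]{HNVW}, which we have not been able to consult; our comparison is with \cite{VW}.

The proof in this note has three steps, each of which serves for both type and cotype. By dilation, let $b-a=1$.
\begin{itemize}
\item The residue theorem writes $f_a$ as a sum of two convolutions of $f_b$ and $f_{-b}$ with kernels dominated by $P(t)=\frac{1}{\pi(1+t^2)}$.
\item The integer translates of such a kernel satisfy Bessel's inequality up to a constant. By the ideal property, the convolution therefore maps $L^p$ into $\gamma$ under type $p$, and $\gamma$ into $L^q$ under cotype $q$.
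\item Applied to $\sum_n e^{-(z-nR)^2}x_n$, the two inequalities become the Gaussian type and cotype inequalities as $R\to\infty$.
\end{itemize}
No derivatives, intermediate lines, Sobolev embeddings or Fourier transforms are needed.

One point in the statement has to be corrected. In \cite{VW} the inequalities are asserted for all holomorphic $f$ with finite right-hand side. Read literally, this fails even for $X=\C$. The proof there uses the Poisson formula for the strip, which restricts the growth of $f$. We impose a weak condition of Phragm\'en--Lindel\"of type, and it is satisfied by every function to which that proof applies (see Remark \ref{rem:growth}).

The ingredients have predecessors. Sampling on $\Z+s$ and averaging over $s$ is used for band-limited functions in \cite[Lemma 2.1]{KNVW}, and again in \cite{VW}. Fact \ref{facts}(c) below is the standard way to apply the ideal property to non-orthogonal sequences; see \cite[Section 2]{HNV}. Cauchy formulas with decaying kernels on a strip are used for square function estimates in \cite{HaHa}, and the damping factor in Lemma \ref{lem:cauchy} is the classical device of \cite{PL}. Disjointly supported test functions appear in \cite[Section 3]{KNVW} and \cite[Proposition 4.6]{VW}. Our contribution is to apply the sampling directly to the kernel, and to make holomorphic test functions disjoint in the limit.

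\section{Preliminaries}

Throughout, $X$ is a complex Banach space and $(\gamma_n)$ is a sequence of independent standard complex Gaussian variables on a probability space $\Omega$. Real Gaussian variables lead to equivalent norms. We refer to \cite{Nee} and \cite[Section 2]{HaHa} for the material of this section.

Let $H$ be a separable Hilbert space with orthonormal basis $(e_n)$. The Banach space $\gamma(H,X)$ consists of the bounded operators $T:H\to X$ for which $\sum_n\gamma_nTe_n$ converges in $L^2(\Omega;X)$. The norm of this sum is $\|T\|_{\gamma(H,X)}$. It does not depend on the basis, and it dominates the operator norm. The \emph{ideal property} \cite[Theorem 6.2]{Nee} says that for a bounded operator $U:H_0\to H$ between Hilbert spaces,
\[
\|TU\|_{\gamma(H_0,X)}\le\|T\|_{\gamma(H,X)}\|U\|.
\]

A strongly measurable $g:S\to X$ belongs to $\gamma(S;X)$ if $\lb g,x^*\rb\in L^2(S)$ for all $x^*\in X^*$ and the Pettis integral operator $I_gh=\int_S gh$ belongs to $\gamma(L^2(S),X)$. Its norm is that of $I_g$. For the function $t\mapsto h(t)x$, and for its operator, we write $h\otimes x$.

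\begin{facts}\label{facts}
Let $h_1,\dots,h_N\in L^2(\R)$ and $x_1,\dots,x_N\in X$.
\begin{enumerate}[(a)]
\item If the $h_n$ are orthogonal and all have norm $c$, then
\[\Big\|\sum_nh_n\otimes x_n\Big\|_{\gamma(\R;X)}=c\Big\|\sum_n\gamma_nx_n\Big\|_{L^2(\Omega;X)}.\]
In particular, $\|h\otimes x\|_{\gamma(\R;X)}=\|h\|_2\|x\|$.
\item For real $\delta\ne0$ one has $\|g(\delta\,\cdot)\|_{\gamma(\R;X)}=|\delta|^{-1/2}\|g\|_{\gamma(\R;X)}$. Moreover, $\|g\circ\exp\|_{\gamma(\R;X)}=\|g\|_{\gamma(\R_+,\frac{dt}{t};X)}$.
\item If $\|\sum_n\xi_nh_n\|_2\le B\|\xi\|_{\ell^2}$ for all $\xi\in\C^N$, then for $g\in\gamma(\R;X)$,
\begin{align}
\Big\|\sum_nh_n\otimes x_n\Big\|_{\gamma(\R;X)}&\le B\Big\|\sum_n\gamma_nx_n\Big\|_{L^2(\Omega;X)},\label{eq:synthesis}\\
\Big\|\sum_n\gamma_nI_gh_n\Big\|_{L^2(\Omega;X)}&\le B\|g\|_{\gamma(\R;X)}.\label{eq:analysis}
\end{align}
\end{enumerate}
\end{facts}

Parts (a) and (b) follow from the independence of the basis. For (c), put $U\xi=\sum_n\xi_nh_n$ and $V\xi=\sum_n\xi_nx_n$. The operator $U$ and its transpose $U^th=(\int h_nh)_n$ have norm at most $B$. The ideal property for $VU^t$ is \eqref{eq:synthesis}, and for $I_gU$ it is \eqref{eq:analysis}.

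\section{General results for holomorphic functions and translates}

Let $S_\alpha=\{z\in\C:|\operatorname{Im}z|<\alpha\}$ and fix $0\le a<b<\alpha$. We call a holomorphic function $f:S_\alpha\to X$ \emph{admissible} if for every $x^*\in X^*$ there is a $\kappa\in(0,\frac{\pi}{2b})$ such that
\begin{equation}\label{eq:growth}
\int_{-b}^b\int_\R|\lb f(s+iy),x^*\rb|\exp(-e^{\kappa|s|})\,ds\,dy<\infty.
\end{equation}
Functions which are bounded on $S_b$ are admissible. The size of the integral will not enter any estimate. Recall that $P(t)=\frac1{\pi(1+t^2)}$.

\begin{lemma}\label{lem:cauchy}
Suppose $b-a=1$. There is a continuous function $Q:\R\to\C$ with $|Q|\le P$ such that
\[
u_a=P*u_b+Q*u_{-b}
\]
for every admissible $u:S_\alpha\to\C$ with $u_{\pm b}\in L^r(\R)$ for some $r\in[1,2]$.
\end{lemma}

\begin{proof}
Put
\[
K(z)=\frac1{\pi z(z-2i)},\qquad Q(t)=-K\big(-t-i(a+b)\big).
\]
Then $K(t+i)=P(t)$ for real $t$, and $|Q|\le P$ because $a+b\ge1$.

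Take $\kappa$ as in \eqref{eq:growth}, choose $\kappa<\lambda<\frac\pi{2b}$, and let $\omega_\varepsilon(z)=\exp(-\varepsilon\cosh\lambda z)$ for $\varepsilon>0$. For $|y|\le b$ we have $\cos\lambda y\ge\cos\lambda b>0$, so
\[
|\omega_\varepsilon(s+iy)|=\exp(-\varepsilon\cosh\lambda s\,\cos\lambda y)\le\min\big\{1,\,C_\varepsilon\exp(-e^{\kappa|s|})\big\}.
\]
Fix $w=t+ia$. The only pole of $G(z)=u(z)\omega_\varepsilon(z)K(z-w)$ in $\overline{S_b}$ is at $w$, and $2\pi i$ times its residue is $-u(w)\omega_\varepsilon(w)$. Integrate $G$ around the rectangle $[-R,R]\times[-b,b]$. By \eqref{eq:growth}, $G$ is integrable over $S_b$ away from $w$, so the integrals over the vertical sides tend to zero along some sequence $R\to\infty$. Hence
\[
(u\omega_\varepsilon)(t+ia)=\int_\R P(t-s)(u\omega_\varepsilon)(s+ib)\,ds+\int_\R Q(t-s)(u\omega_\varepsilon)(s-ib)\,ds.
\]
The integrands are dominated by the integrable functions $P(t-\cdot)|u_{\pm b}|$. Now let $\varepsilon\downarrow0$.
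\end{proof}

\begin{lemma}\label{lem:bessel}
Let $k$ be continuous with $|k|\le P$. For all $s\in\R$ and all finitely supported scalar sequences $(\xi_n)_{n\in\Z}$,
\[
\Big\|\sum_n\xi_nk(\cdot-n-s)\Big\|_2\le\sqrt2\,\|\xi\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
We may take $s=0$. We have $\int_\R P=1$ and
\[\sum_{n\in\Z}P(t-n)\le2\sum_{m\ge0}P(m)\le 2\big(\tfrac1\pi+\tfrac12\big)<2.\]
By the Cauchy--Schwarz inequality, $|\sum_n\xi_nk(t-n)|^2\le2\sum_n|\xi_n|^2P(t-n)$. Integrate over $t$.
\end{proof}

\begin{lemma}\label{lem:far}
Let $\psi\in L^1(\R)\cap C_0(\R)$, $x_1,\dots,x_N\in X$ and $r\in[1,\infty]$. As $R\to\infty$, the functions $g^R=\sum_{n=1}^N\psi(\cdot-nR)\otimes x_n$ satisfy
\[
\|g^R\|_{L^r(\R;X)}\to\|\psi\|_r\,\|(x_n)\|_{\ell^r(X)},\qquad
\|g^R\|_{\gamma(\R;X)}\to\|\psi\|_2\Big\|\sum_n\gamma_nx_n\Big\|_{L^2(\Omega;X)}.
\]
\end{lemma}

\begin{proof}
Replace $\psi$ by $\psi^R=\one_{(-R/2,R/2)}\psi$ in the definition of $g^R$. This changes the two norms by at most $\|\psi-\psi^R\|_r\sum_n\|x_n\|$ and $\|\psi-\psi^R\|_2\sum_n\|x_n\|$, which tend to zero. The translates are now disjointly supported. By Fact \ref{facts}(a), the two norms thus equal the claimed limits with $\psi^R$ in place of $\psi$.
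\end{proof}

\section{Embedding results under type and cotype}

Let $\Sigma_\alpha=\{z\in\C\setminus\{0\}:|\arg z|<\alpha\}$. A holomorphic function $F:\Sigma_\alpha\to X$ is called admissible if $F\circ\exp$ is admissible on $S_\alpha$.

\subsection{Type and cotype}

Let $1\le p\le2\le q\le\infty$. It is classical that Rademacher type and cotype can be tested with Gaussian sums (see \cite{MP} and \cite[Chapter 12]{DJT}); this is also used in \cite{VW}. Precisely, $X$ has type $p$ if and only if there is a constant $\tau_p$ such that
\begin{equation}\label{eq:type}
\Big\|\sum_n\gamma_nx_n\Big\|_{L^2(\Omega;X)}\le\tau_p\|(x_n)\|_{\ell^p(X)}
\end{equation}
for all finite sequences in $X$. It has cotype $q$ if and only if there is a constant $c_q$ such that, for all such sequences,
\begin{equation}\label{eq:cotype}
\|(x_n)\|_{\ell^q(X)}\le c_q\Big\|\sum_n\gamma_nx_n\Big\|_{L^2(\Omega;X)}.
\end{equation}
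From now on $\tau_p$ and $c_q$ denote the least such constants.

\subsection{Statement of the main results}

Each inequality below is asserted whenever the functions on the right belong to the indicated spaces. It includes the claim that the functions on the left belong to theirs.

\begin{theorem}[Type]\label{thm:type}
For $p\in[1,2]$ and $0\le a<b<\alpha<\pi$, the following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $X$ has type $p$.
\item There is a constant $C$ such that for all admissible $f:S_\alpha\to X$,
\[\sum_\pm\|f_{\pm a}\|_{\gamma(\R;X)}\le C\sum_\pm\|f_{\pm b}\|_{L^p(\R;X)}.\]
\item There is a constant $C$ such that for all admissible $F:\Sigma_\alpha\to X$,
\[\sum_\pm\|F(e^{\pm ia}\,\cdot)\|_{\gamma(\R_+,\frac{dt}t;X)}\le C\sum_\pm\|F(e^{\pm ib}\,\cdot)\|_{L^p(\R_+,\frac{dt}t;X)}.\]
\end{enumerate}
One can take $C=2\sqrt2\,\tau_p\,(b-a)^{\frac12-\frac1p}$.
\end{theorem}

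\begin{theorem}[Cotype]\label{thm:cotype}
For $q\in[2,\infty]$ and $0\le a<b<\alpha<\pi$, the following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $X$ has cotype $q$.
\item There is a constant $C$ such that for all admissible $f:S_\alpha\to X$,
\[\sum_\pm\|f_{\pm a}\|_{L^q(\R;X)}\le C\sum_\pm\|f_{\pm b}\|_{\gamma(\R;X)}.\]
\item There is a constant $C$ such that for all admissible $F:\Sigma_\alpha\to X$,
\[\sum_\pm\|F(e^{\pm ia}\,\cdot)\|_{L^q(\R_+,\frac{dt}t;X)}\le C\sum_\pm\|F(e^{\pm ib}\,\cdot)\|_{\gamma(\R_+,\frac{dt}t;X)}.\]
\end{enumerate}
One can take $C=2\sqrt2\,c_q\,(b-a)^{\frac1q-\frac12}$.
\end{theorem}

The restriction $\alpha<\pi$ is used only for sectors.

\begin{remark}\label{rem:growth}\
\begin{enumerate}[(i)]
\item A growth condition cannot be omitted. The classical example
\[f(z)=\exp\big(e^{\pi z/(2b)}-z^2\big)\]
has $|f_{\pm b}(t)|=e^{b^2-t^2}$, whereas $|f_{\pm a}(t)|\to\infty$ as $t\to+\infty$. So it violates both inequalities in (2) for $X=\C$. It satisfies \eqref{eq:growth} with $\kappa=\frac\pi{2b}$, so the range of $\kappa$ cannot be enlarged.
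\item No function covered by the argument of \cite{VW} is lost. That argument represents $u=\lb f,x^*\rb$ on $S_b$ as the Poisson integral of $u_{\pm b}\in L^r(\R)$, where $r=p$ or $r=2$. For such $u$, Young's inequality gives $\sup_{|y|<b}\|u_y\|_r<\infty$, and \eqref{eq:growth} follows from H\"older's inequality.
\end{enumerate}
\end{remark}

\subsection{Proofs of the main results}

We begin with a reduction for both implications $(1)\Rightarrow(2)$. Passing to $z\mapsto f((b-a)z)$, we may assume $b-a=1$. This preserves admissibility, and by Fact \ref{facts}(b) it accounts for the powers of $b-a$ in the constants. Lemma \ref{lem:cauchy}, applied to each $\lb f,x^*\rb$ with $r=p$ or $r=2$, gives
\[
f_a=P*f_b+Q*f_{-b}.
\]
The convolutions are Bochner integrals in the case of type and Pettis integrals in the case of cotype. They are continuous functions, because translation is continuous in $L^p(\R;X)$ and in $L^2(\R)$. The line at height $-a$ is treated by passing to $z\mapsto f(-z)$. It therefore suffices to prove, for continuous $k$ with $|k|\le P$ and continuous $g:\R\to X$, that
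\begin{align}
\|k*g\|_{\gamma(\R;X)}&\le\sqrt2\,\tau_p\|g\|_{L^p(\R;X)}&&\text{if $X$ has type $p$},\label{eq:convtype}\\
\|k*g\|_{L^q(\R;X)}&\le\sqrt2\,c_q\|g\|_{\gamma(\R;X)}&&\text{if $X$ has cotype $q$}.\label{eq:convcotype}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:type}, $(1)\Rightarrow(2)$]
Let $g\in L^p(\R;X)$ be continuous. The map $s\mapsto k(\cdot-s)\otimes g(s)$ is continuous with values in $\gamma(L^2(\R),X)$. For integers $M<N$ we can thus define, in this space,
\[
T_{M,N}=\int_M^Nk(\cdot-s)\otimes g(s)\,ds=\int_0^1\sum_{n=M}^{N-1}k(\cdot-n-s)\otimes g(n+s)\,ds.
\]
By Lemma \ref{lem:bessel}, \eqref{eq:synthesis}, \eqref{eq:type} and H\"older's inequality,
\[
\|T_{M,N}\|_{\gamma(L^2(\R),X)}\le\sqrt2\,\tau_p\int_0^1\Big(\sum_{n=M}^{N-1}\|g(n+s)\|^p\Big)^{\frac1p}ds\le\sqrt2\,\tau_p\|g\|_{L^p(M,N;X)}.
\]
Consequently $(T_{-N,N})_N$ is a Cauchy sequence, and its limit $T$ has norm at most $\sqrt2\,\tau_p\|g\|_{L^p(\R;X)}$. Since $k\in L^1\cap L^2$, convolution with $k$ is bounded from $L^p(\R)$ to $L^2(\R)$. So for $h\in L^2(\R)$ and $x^*\in X^*$,
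\[
\lb Th,x^*\rb=\lim_{N\to\infty}\int_\R\big(k*(\one_{[-N,N]}\lb g,x^*\rb)\big)h\,dt=\int_\R\lb k*g,x^*\rb h\,dt.
\]
Hence $T=I_{k*g}$, which proves \eqref{eq:convtype}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cotype}, $(1)\Rightarrow(2)$]
Let $g\in\gamma(\R;X)$ and fix $s\in[0,1]$. Then $(k*g)(n+s)=I_gh_n$ with $h_n=k(n+s-\cdot)$. Lemma \ref{lem:bessel} applies to $k(-\,\cdot)$, since $P$ is even. By \eqref{eq:cotype} and \eqref{eq:analysis},
\[
\big\|\big((k*g)(n+s)\big)_{|n|\le N}\big\|_{\ell^q(X)}\le c_q\Big\|\sum_{|n|\le N}\gamma_nI_gh_n\Big\|_{L^2(\Omega;X)}\le\sqrt2\,c_q\|g\|_{\gamma(\R;X)}.
\]
Let $N\to\infty$ and take the $L^q(0,1)$-norm in $s$ to obtain \eqref{eq:convcotype}.
\end{proof}

\begin{proof}[Proof of $(2)\Leftrightarrow(3)$ in both theorems]
The formula $f=F\circ\exp$ defines a bijection between the admissible functions on $\Sigma_\alpha$ and on $S_\alpha$, and $f_y(t)=F(e^{iy}e^t)$. The corresponding norms agree, by substitution and Fact \ref{facts}(b).
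\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in both theorems]
Let $x_1,\dots,x_N\in X$ and $\phi(z)=e^{-z^2}$. The entire function
\[
f(z)=\sum_{n=1}^N\phi(z-nR)\,x_n
\]
is bounded on $S_\alpha$, hence admissible. Insert it into (2) and let $R\to\infty$, using Lemma \ref{lem:far} with $\psi=\phi_{\pm a}$ and $\psi=\phi_{\pm b}$. As $|\phi_y|=e^{y^2}\phi_0$, we obtain, respectively,
\begin{align*}
e^{a^2}\|\phi_0\|_2\Big\|\sum_n\gamma_nx_n\Big\|_{L^2(\Omega;X)}&\le Ce^{b^2}\|\phi_0\|_p\,\|(x_n)\|_{\ell^p(X)},\\
e^{a^2}\|\phi_0\|_q\,\|(x_n)\|_{\ell^q(X)}&\le Ce^{b^2}\|\phi_0\|_2\Big\|\sum_n\gamma_nx_n\Big\|_{L^2(\Omega;X)}.
\end{align*}
These are \eqref{eq:type} and \eqref{eq:cotype}.
\end{proof}

\begin{remark}
The constants in both theorems are optimal up to an absolute factor. To see this, dilate so that $b-a=1$ and repeat the last proof with the entire function
\[
\phi(z)=\Big(\frac{1-e^{-i(z-ib)}}{z-ib}\Big)^2.
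\]
It satisfies $|\phi_y(t)|\le\min\{1,4t^{-2}\}$ for $y\le b$, and $|\phi_a(t)|\ge(1-e^{-1})^2(1+t^2)^{-1}$. Hence $\tau_p$, respectively $c_q$, is at most an absolute multiple of any constant $C$ for which (2) holds.
\end{remark}

\end{document}
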